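# Deterministic entanglement of thermal ions to all orders in the time of one Mølmer-Sørensen pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser-driven Mølmer-Sørensen gate on thermal ions suffers from the nonlinearity of the ion-light coupling, from uncertain Rabi frequencies and from non-resonant transitions. We prove that all three errors can be removed to any order, at asymptotically no cost in gate time or peak power. The result holds for any fixed number of ions, with all modes thermally occupied, and uses one global beam whose coupling to each ion is unknown. A weak carrier tone and phase modulation make the ions respond to the logarithm of their coupling strength, so that unknown factors become local rotations that cancel. A second, slower gate has an explicit error bound and needs no Lamb-Dicke condition. For two ions with $\eta=0.044$ and $\bar n=20$, its error in the resolved-sideband model is below $4\times10^{-7}$.

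## 1. Introduction

The Mølmer-Sørensen (MS) gate [1] is independent of the ions' motional state as long as the light couples linearly to their positions. Kirchmair *et al* [2] used this property to entangle two Doppler-cooled ions with fidelity 0.974(1), at mean phonon number $\bar n=20(2)$ and Lamb-Dicke factor $\eta=0.044$. They attributed an error of $7\times10^{-3}$ to higher orders in $\eta$. They also identified variations of the coupling strength as a leading error, and shaped their pulses to limit non-resonant excitation of the carrier.

Electronically driven gates have since reached an error of $8.4(7)\times10^{-5}$ without ground state cooling [3]. Lamb-Dicke effects are negligible there, and the method does not suppress the thermal fluctuations of a laser coupling. For laser gates, progress has followed three routes.

(i) Sameti *et al* [4] drive higher sidebands of a single mode. Their order-by-order scheme neglects non-resonant terms, and its explicit solutions lower the infidelity from $O(\eta^4)$ to $O(\eta^8)$ and $O(\eta^{10})$ with additional strong tones and phase-space loops. Orozco-Ruiz *et al* [5] include all modes in an expansion to third order in $\eta$.

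(ii) Sensitivity to the Rabi frequency can be reduced by trap anharmonicity [6], or by spin-dependent squeezing [7], which needs a drive stronger by a factor of order $1/\eta$. Composite pulses cancel amplitude errors of one- and two-qubit gates to any order, with a length that grows with the order [8, 9].

(iii) Numerical optimization treats these errors together. Stefanescu and Mintert [10] obtain robust two-ion gates by optimizing over the lowest Fock states. They also observe that driving the carrier helps against amplitude errors even at small $\eta$.

Here we show that the order of compensation need not be traded against time or peak power. For the full multimode Hamiltonian of $N$ ions, every order is reached within $1+\delta$ times the duration of the uncompensated gate, at the same peak amplitude, for any $\delta>0$. This statement is asymptotic in $\eta^2(\bar n+1)$ and in the ratio of Rabi frequency to trap frequency. It is formulated in section 2 and proved in section 3. Section 4 gives a gate with explicit constants and evaluates it for the parameters of [2].

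The tools we borrow are quantum signal processing [11, 12], which has been applied to qubit-oscillator control before (see e.g. [13]), and steering in nilpotent groups [14, 15]. Order-by-order cancellation of small errors goes back to work such as [8, 16]. To our knowledge, the logarithmic force and the vanishing overhead are new.

## 2. Theoretical gate description

### 2.1. Model and main result

Consider $N\ge2$ two-level ions with finitely many harmonic modes of frequencies $\nu_m$ and Lamb-Dicke factors $\eta_{jm}$. Mode $m=0$ is a centre-of-mass mode, with frequency $\nu$, annihilation operator $a$ and $\eta_{j0}=\eta$. The other modes are spectators. We set $\hbar=1$ and $X_\theta=ae^{-i\theta}+a^\dagger e^{i\theta}$. In the interaction picture, a beam with complex envelope $f(t)$ gives

$$H(t)=\Omega f(t)\sum_j r_j\sigma_+^{(j)}e^{i\xi_j(t)}+\text{h.c.},\qquad \xi_j(t)=\sum_m\eta_{jm}X^{(m)}_{\nu_mt}. \tag{1}$$

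The factors $r_j\in[r_0,1]$, with $r_0>0$, are unknown but constant during the gate. Equation (1) involves no expansion in $\eta$ and no rotating-wave approximation for the motion.

With $S=\sum_j\sigma_x^{(j)}$, the target is the maximally entangling gate $U_0=\exp(i\pi S^2/8)$. Suppose that all $r_j$ are known to equal $r_0$ and that both approximations are made. A bichromatic pulse with peak amplitude $|f|=2$ then produces $U_0$ in the time [1, 2]

$$T_{\rm MS}=\frac{\pi}{2\eta\Omega r_0}. \tag{2}$$

We measure the error of a propagator $U$ by $\Delta=\sup\|(U-U_0\otimes1)\Psi\|$. Here $\Psi$ is the product of a purified thermal state of motion and a qubit state, and the supremum runs over the qubit states. The output fidelity obeys $1-F\le\Delta^2$ for every input.

**Main result.** *Fix $N$, $r_0$, $\delta>0$, an integer $p\ge1$, and the ratios $\eta_{jm}/\eta$ and $\nu_m/\nu$. Assume that the $\nu_m$ are linearly independent over the rationals. Then there are constants $C$ and $\varepsilon_0>0$ such that, whenever*

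$$\varepsilon=\eta^2(\bar n+1)+\Omega/\nu\le\varepsilon_0,$$

*there is a piecewise continuous envelope of duration $T$ with*

$$|f|\le2,\qquad T\le(1+\delta)\,T_{\rm MS},\qquad 1-F\le\Delta^2\le C\,\varepsilon^p/\eta^2. \tag{3}$$

*The same envelope works for all $r_j\in[r_0,1]$ and all thermal states with mean phonon numbers at most $\bar n$.*

For example, stiffening the trap at fixed $\Omega$ and $\bar n$ gives $\varepsilon\propto\eta^2$, so that $1-F=O(\eta^{2p-2})$ with $p$ arbitrary. Every power of $\eta$ is still reached if $\bar n$ grows as $\eta^{\gamma-2}$ and $\Omega/\nu\le\eta^\gamma$, for any fixed $0<\gamma\le2$.

The frequency condition holds for the axial modes of two ions, whose ratio is $\sqrt3$. For non-degenerate transverse modes of a longer string, $\nu_m^2=\nu_\perp^2-c_m\nu_z^2$, it holds for all but countably many ratios $\nu_z/\nu_\perp$, because the square roots have distinct branch points.

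Below, $d\ge2$ is an arbitrarily large integer. Constants may depend on $d$ and on the fixed data, but not on $\eta$, $\bar n$, $\Omega/\nu$ or the $r_j$.

### 2.2. Resonant couplings

Let $f$ be a $2\pi$-periodic function of $\vartheta=\nu t$, and let $\langle\cdot\rangle$ denote the average over $\vartheta$. By the frequency condition, the time average of (1) is

$$\bar H=\Omega\sum_jW_j\sigma_+^{(j)}\langle fe^{i\eta X_\vartheta}\rangle+\text{h.c.},\qquad W_j=r_j\prod_{m\ne0}e^{-\eta_{jm}^2/2}\mathcal L_{n_m}(\eta_{jm}^2), \tag{4}$$

where $\mathcal L_n$ is a Laguerre polynomial. We call (4) the resolved-sideband model, and return to (1) in section 3.4.

The spectator phonon numbers $n_m$ are conserved by (4), so the $W_j$ can be treated as unknown numbers. The Debye-Waller factor $W_j/r_j$ [17] is the Fock-state expectation of the cosine of the spectator part of $\xi_j$. Hence

$$r_j\Big[1-\sum_{m\ne0}\eta_{jm}^2\big(n_m+\tfrac12\big)\Big]\le W_j\le1. \tag{5}$$

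To obtain estimates that are uniform in the temperature, we introduce

$$R=\big\lceil\sqrt{\bar n+1}\,\big\rceil,\qquad h=R^{-2},\qquad x_\theta=X_\theta/R,\qquad \varrho=\eta R=\lambda^5 .$$

The quadratures $x=x_0$ and $y=x_{\pi/2}$ satisfy $[x,y]=2ih$. Fix $0<w_1<w_2<w<r_0$. By (5) and Markov's inequality for the thermal moments, the probability $P_w$ that some $W_j<w$ is $O(\varrho^{2d})$. Until section 3.5 we assume $W_j\in[w,1]$.

### 2.3. Gate mechanism

Our pulses contain the carrier and the two first sidebands,

$$f=e^{-i\phi}\,\frac{\varrho-2iu\cos(\vartheta-\theta)}{\varrho+|u|}, \tag{6}$$

with real $u$, so that $|f|\le2$. Since $x_{\vartheta+\pi}=-x_\vartheta$, equation (4) becomes

$$\bar H=\Omega_u\sum_j\sigma_\phi^{(j)}W_jG,\qquad G=B+uY_\theta,\qquad \Omega_u=\frac{\Omega\varrho}{\varrho+|u|}. \tag{7}$$

Here $\sigma_\phi=\sigma_x\cos\phi+\sigma_y\sin\phi$, and

$$B=\langle\cos\varrho x_\vartheta\rangle=1+O(\varrho^2),\qquad Y_\theta=\frac2\varrho\langle\cos(\vartheta-\theta)\sin\varrho x_\vartheta\rangle=x_\theta+O(\varrho^2)$$

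are bounded self-adjoint operators.

All ions see the same operator $G$, each multiplied by its own unknown factor. Modulating $\phi$ will replace $W_jG$ by

$$\ln(W_jG)=\ln W_j+ux_\theta+\dots$$

The force term no longer contains $W_j$. What remains of $W_j$ is a single-qubit rotation, which a short carrier sequence undoes. For $u\gg\varrho$, nearly all the light is in the sidebands, so no speed is lost. For $u\ll1$, the remaining nonlinear terms are small and can be cancelled quickly. The choice $u=\lambda^4$ meets both conditions.

## 3. Construction and analysis of the gate

### 3.1. Phase modulation

We use the following form of theorems 3 and 5 of [12]. Let $L$ be even, and let $P(s)=\sum P_ke^{iks}$ have real coefficients, with $k$ even, $|k|\le L$ and $|P|\le1$. Then there is a product $V(s)$ of $L$ factors $e^{is\sigma_x}$, interleaved with fixed rotations about the $z$-axis, such that $\langle+|V(s)|+\rangle=P(s)$ for $0\le s\le\pi$.

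We claim that for any real $M,\mu$ and any $D\ge1$ there are $L\le2|M|/w_1+O(D)$ phases $\phi_l$ with

$$\Big\|\prod_le^{-iA\sigma_{\phi_l}/2}-e^{-i(M\ln A+\mu)\sigma_x}\Big\|\le CD^{-d}\qquad(w_2\le A\le2) \tag{8}$$

for every $d$, where $C$ is independent of $M$, $\mu$ and $D$.

Choose a smooth function $0\le\chi\le1$ that equals 1 on $[w_2/2,1]$ and has compact support in $(w_1/2,\pi/2)$. Put $g(s)=\chi(s)e^{-i(M\ln2s+\mu)}$, and extend it by $g(-s)=g(s)^*$ with period $\pi$. Its Fourier coefficients $g_k$ are real and vanish for odd $k$.

The phase in the Fourier integral has derivative $-k-M/s$. For $|k|\ge2|M|/w_1$, its modulus on the support of $\chi$ is at least a fixed fraction of $|k|$, and all higher derivatives are $O(|k|)$. Repeated integration by parts gives $|g_k|\le C|k|^{-2d-1}$.

Truncate the series at the first even degree above $2|M|/w_1+D$, and divide by one plus the sum of the omitted $|g_k|$. This gives an admissible $P$ with $|P-g|\le CD^{-2d}$. For $V\in SU(2)$,

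$$\|V-e^{i\Theta\sigma_x}\|^2=2-2\,\mathrm{Re}\big(e^{-i\Theta}\langle+|V|+\rangle\big),$$

so $V(A/2)$ is within $CD^{-d}$ of the target in (8).

Commuting the $z$-rotations to one end turns them into laser phases and leaves one known $z$-rotation. For $M=0$ and $\mu=\pi/2$, the pulses without this last rotation approximate a $\pi$ rotation about an equatorial axis. Two such sequences with shifted phases supply any missing $z$-rotation with $O(D)$ further pulses. This proves (8).

Now take $D=\lambda^{-1/2}$ and apply (7) for a time $1/(2\Omega_u)$ with each phase $\phi_l$. We call this sequence a *block*. Its duration is at most

$$\Big(\frac{|M|}{w_1}+O(\lambda^{-1/2})\Big)\frac{\varrho+|u|}{\varrho\,\Omega}. \tag{9}$$

Let $\ell(s)=\ln s$ in the window $|s-1|\le1-w_2/w$, and $\ell(s)=0$ outside it. On the part of the spectrum of $G$ inside the window, (8) applies to every ion with $A=W_jG$. The component of a vector $\psi$ outside the window has norm at most $C\|(G-1)^d\psi\|$. The block therefore acts on $\psi$ as

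$$\exp\{-iM[\Lambda+S\,\ell(G)]-i\mu S\},\qquad \Lambda=\sum_j\sigma_x^{(j)}\ln W_j, \tag{10}$$

up to an error $C\lambda^d\|\psi\|+C\|(G-1)^d\psi\|$. The operator $\Lambda$ commutes with $S$ and with the motion. It drops out of every product of operators (10) whose values of $M$ sum to zero.

### 3.2. Power series of the propagator

The blocks we need have $u=\lambda^4$, $u=0$, or $u=v\lambda$ with fixed $v$. We first show that they may be multiplied as formal power series in $\lambda$, although $x$ and $y$ are unbounded.

Introduce the norms $\|\psi\|_\beta=\|(1+ha^\dagger a)^\beta\psi\|$. Call an operator $A$ *tame* if each of these norms of $A\psi$ is bounded by a constant times some such norm of $\psi$, uniformly for $0<h\le1$. Polynomials in $x,y,h,S$, the displacements $e^{-itSx_\theta}$ with bounded $t$, and their products are tame.

We say that a family of bounded operators $A(\lambda)$ has the *expansion* $\sum_{k\ge0}\lambda^kA_k$ if the $A_k$ are tame, $\|A\|$ grows at most as a power of $1/\lambda$, and for every $d$ there is a $\beta$ with

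$$\Big\|\Big(A-\sum_{k<d}\lambda^kA_k\Big)\psi\Big\|\le C\lambda^d\|\psi\|_\beta \tag{11}$$

uniformly in $h$. Four rules apply.

(i) *$B$ and $Y_\theta$ have their Taylor series as expansions.* The remainder of $e^{i\varrho x_\vartheta}\psi$ after $d$ terms has norm at most $\varrho^d\|x_\vartheta^d\psi\|/d!$.

(ii) *Expansions multiply.* Denoting truncations by subscripts,
$$AA'-A_{<d}A'_{<d'}=A(A'-A'_{<d'})+(A-A_{<d})A'_{<d'}.$$
Take $d'$ large enough to absorb the growth of $\|A\|$.

(iii) *$\ell(G)$ has the formal series $\ln G$ as its expansion.* For all real $s$, $\ell(s)$ differs from its Taylor polynomial of degree $d-1$ at $s=1$ by at most $C|s-1|^d$. By (ii), $\|(G-1)^d\psi\|\le C\lambda^d\|\psi\|_\beta$. This also bounds the error in (10).

(iv) *If a self-adjoint $A$ has an expansion with $A_0=\kappa Sx$, for a fixed real $\kappa$, then $e^{-iA}$ has its Dyson series as expansion.* The Dyson coefficients are tame. Their truncated sum, applied to $\psi$, solves $i\dot\psi=A\psi$ on $0\le t\le1$ up to a term bounded as in (11). Unitarity gives the same bound for its distance from the exact solution.

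### 3.3. Compensation of the Lamb-Dicke nonlinearity

We now construct $e^{-i\kappa Sx}$ for a fixed $\kappa>0$. Other quadratures follow by shifting all angles $\theta$.

Combine a block with $M=\kappa\lambda^{-4}$, $u=\lambda^4$, $\theta=0$ and a block with $M=-\kappa\lambda^{-4}$, $u=0$. Since $\Lambda$ cancels, their product has the expansion

$$e^{-i\kappa\lambda^{-4}S\ln(B+\lambda^4Y_0)}\;e^{i\kappa\lambda^{-4}S\ln B}=e^{-i\kappa Sx}\,e^{-iZ}, \tag{12}$$

which defines the error $Z$. We identify a Lie algebra containing $Z$, and then show that short blocks generate all of it.

Let $\mathfrak g$ consist of the series in $\lambda$ whose coefficients are finite real combinations of the terms

$$\lambda^kh^l\,S\,(hS)^b\,Q,\qquad l,b\ge0,\quad k\ge\max(1,\deg Q+2b). \tag{13}$$

Here $Q$ is a symmetrically ordered monomial in $x$ and $y$, and $h$ and $S$ are formal commuting variables. A commutator of two monomials lowers the total degree by at least two and supplies a factor $h$, which combines with the second factor $S$ to raise $b$ by one. Thus $\mathfrak g$ is a Lie algebra under $i[\cdot,\cdot]$. Modulo $\lambda^d$ it is nilpotent.

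*The error lies in $\mathfrak g$.* In $\ln(B+uY_0)$, the coefficient of $u^k\varrho^{2l}$ has degree at most $k+2l$. In (12) it carries the power $\lambda^{4(k-1)+10l}$. The term $(k,l)=(0,0)$ vanishes, and $(1,0)$ gives $\kappa Sx$.

Passing to the interaction picture of $\kappa Sx$ replaces $y$ by $y-2\kappa t\,hS$. This produces terms with $\deg Q+2b\le2(k+2l)$. For all remaining pairs $(k,l)$,

$$4(k-1)+10l\ge2(k+2l).$$

The perturbation in the first factor of (12) therefore lies in $\mathfrak g$, as does the exponent of the second factor. The Magnus and Baker-Campbell-Hausdorff series are finite modulo $\lambda^d$, and give $Z\in\mathfrak g$.

*Short blocks generate $\mathfrak g$.* By (10), blocks with bounded $M$ and $u=v\lambda$ realize the exponentials of fixed real multiples of

$$\lambda^kh^l\,[\Lambda+S\ln(B+v\lambda Y_\theta)]\quad\text{and}\quad\lambda^{k+1}h^lS,\qquad k,l\ge0. \tag{14}$$

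We treat $\Lambda$ as a further commuting variable and work modulo $\lambda^d$. Apart from their $\Lambda$ terms, the elements (14) lie in $\mathfrak g$. Let $\mathfrak h$ be the intersection of $\mathfrak g$ with the Lie algebra they generate. It is closed under multiplication by $\lambda$ and by $h$.

The bracket in (14) is a polynomial in $v$. By interpolation, each of its coefficients is a linear combination of generators. For $k\ge1$, the coefficient of $v^k$ is free of $\Lambda$ and equals

$$\frac{(-1)^{k-1}}{k}\lambda^kSx_\theta^k+O(\lambda^{k+1}).$$

As $\theta$ varies, the powers $x_\theta^k$ span the symmetrically ordered monomials of degree $k$. Hence $\mathfrak h$ contains an element with leading term $\lambda^{\deg Q}SQ$ for each non-constant $Q$. It also contains $\lambda S$. The identity

$$i[\lambda Sx,\lambda^kS(hS)^bQ]=-2\lambda^{k+1}S(hS)^{b+1}\,\partial_yQ$$

then supplies the powers of $hS$: start from a monomial of degree $\deg Q+b$ and apply it $b$ times. Every term (13) is thus the leading term of an element of $\mathfrak h$, with a remainder in $\mathfrak g$ of higher order in $\lambda$. Downward induction on the order, starting from $d-1$, gives $\mathfrak h=\mathfrak g$.

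*Cancellation.* We use Chow's theorem [14] in the following form: in a nilpotent real Lie algebra generated by finitely many elements, every exponential is a finite product of exponentials of real multiples of these elements.

Modulo $\lambda^d$, the error $Z$ is generated by finitely many of the elements (14). Hence $e^{iZ}$ is a finite product of their exponentials. The number of factors, the real multipliers, and the values of $v$ and $\theta$ are independent of $\lambda$, $h$ and the $W_j$. Since $\Lambda$ occurs neither in $Z$ nor in any commutator, the values of $M$ sum to zero modulo $\lambda^d$.

Applying these blocks before (12) gives a sequence $U_{\rm step}$. By section 3.2,

$$\|(U_{\rm step}-e^{-i\kappa Sx})\psi\|\le C\lambda^d\|\psi\|_\beta. \tag{15}$$

Its duration follows from (9). In units of $1/(\varrho\Omega)$, the block with $u=\lambda^4$ takes at most $\kappa/w_1+O(\lambda)$, the carrier block takes $O(\lambda)$, and each correcting block takes $O(\lambda^{1/2})$. Repeating $U_{\rm step}$ $R$ times approximates $e^{-i\kappa SX_0}$ in a time of at most

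$$\frac{\kappa/w_1+O(\lambda^{1/2})}{\eta\Omega}. \tag{16}$$

The order $d$ enters (16) only through the term that vanishes with $\lambda$.

### 3.4. Compensation of non-resonant excitation

We return to (1). Expand each $e^{i\xi_j}$ in a Fourier series in the mode angles, and keep the terms that create or destroy fewer than $d$ phonons in total. This gives a finite sum

$$H_d(t)=\Omega\sum_\alpha f(t)e^{i\omega_\alpha t}A_\alpha+\text{h.c.}, \tag{17}$$

with $\|A_\alpha\|\le N$ and distinct frequencies $\omega_\alpha$. For the pulses (6), its time average is $\bar H$.

Consider an interval of length $\tau$ within such a pulse, and the path whose coordinates are the real and imaginary parts of $\tau^{-1}\int^tfe^{i\omega_\alpha t'}dt'$. The Dyson series of (17) up to order $d$ depends on $f$ only through the iterated integrals of this path up to order $d$, called its signature. The evolution $e^{-i\bar H\tau}$ corresponds to a straight path. Given $\delta'>0$, we append a pulse of length $\delta'\tau$ that makes the two signatures exactly equal.

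Signatures form a nilpotent Lie group under concatenation of paths [18]. By Chow's theorem, every element is reached by finitely many segments parallel to the coordinate axes. There are only countably many sequences of axes. By Sard's theorem, for one of them the map from the signed segment lengths $b=(b_i)$ to the signature has a surjective derivative at some point.

Append the reversed path, and then shrink all lengths by a common factor, which is an automorphism of the group. We obtain a map $E(b)$ and a point $b^*$ with $\sum|b_i^*|<\delta'$, at which $E$ is the identity and has a surjective derivative.

Choose $\delta_i>|b_i^*|$ with $\sum\delta_i=\delta'$. If segment $i$ runs along the real axis of coordinate $\alpha$, apply $f=(b_i/\delta_i)e^{-i\omega_\alpha t}$ for a time $\delta_i\tau$. For the imaginary axis, shift the phase by $\pi/2$. Near $b^*$ we have $|f|\le2$.

The actual path, including the correction, has bounded speed. It lies within $O(1/\nu\tau)$ of the straight path followed by the segments $b$, uniformly in the starting time and in the parameters of (6). Integration by parts gives the same estimate for its iterated integrals. These are polynomials in $b$ of degree at most $d$, so their derivatives in $b$ converge too.

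After removal of the signature of the straight path, the actual signature thus converges to $E(b)$ in $C^1$ near $b^*$ as $\nu\tau\to\infty$. By the inverse function theorem, it equals the identity at some $b$ near $b^*$ whenever $\tau\ge\tau_0$, where $\nu\tau_0$ is a constant.

Every pulse of section 3.1 lasts at least $1/(2\Omega)$, which exceeds $\tau_0$ for small $\Omega/\nu$. Cut each pulse into intervals with $\tau_0\le\tau\le2\tau_0$ and correct each interval. The remainders of the two Dyson series contribute at most $C(\Omega\tau_0)^{d+1}$ per interval, and there are at most $T/\tau_0$ intervals. The propagator $U_d$ of (17) with the corrections, and the propagator $\bar U$ of (4) without them, therefore satisfy

$$\|U_d-\bar U\|\le C\,\Omega T\,(\Omega/\nu)^d. \tag{18}$$

The duration has grown by the factor $1+\delta'$.

It remains to bound the terms omitted in (17). The truncation leaves the Taylor polynomial of $e^{i\xi_j}$ of degree $d-1$ unchanged, and it retains only finitely many Fourier coefficients of the remainder. Hence

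$$\|(H-H_d)\psi\|\le C\Omega\,\eta^d\max\|\Xi^d\psi\|,$$

where $\Xi=\xi_j/\eta$ and the maximum runs over $j$ and all mode angles. Conjugation by $e^{\pm i\xi_{j'}(t)}$ shifts $\Xi$ by a number of order $\eta$. Along the exact evolution, therefore,

$$\frac{d}{dt}\|\Xi^k\psi\|\le\|[H,\Xi^k]\psi\|\le C\eta\Omega\sum_{l<k}\|\Xi^l\psi\|.$$

Initially $\|\Xi^k\Psi\|\le CR^k$. As long as $\eta\Omega T$ is bounded, induction on $k$ preserves an estimate of this form throughout the gate. Duhamel's formula gives

$$\|(U-U_d)\Psi\|\le C\,\Omega T\,\varrho^d. \tag{19}$$

### 3.5. Gate error and gate time

Displacements $e^{-i\kappa SX_\theta}$ around a suitably oriented closed polygon of area $\mathcal A$ multiply to $\exp(2i\mathcal AS^2)$ [1, 19]. Take a regular polygon with $q$ sides of length $\kappa$ and area $\pi/16$. Its perimeter is

$$q\kappa=\frac\pi2\sqrt{\frac{\tan(\pi/q)}{\pi/q}}.$$

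Realize each side as in section 3.3 and add the corrections of section 3.4. By (16),

$$\frac{T}{T_{\rm MS}}\le(1+\delta')\left[\frac{r_0}{w_1}\sqrt{\frac{\tan(\pi/q)}{\pi/q}}+O(\lambda^{1/2})\right].$$

Choose $q$ large, $w_1$ close to $r_0$ and $\delta'$ small, and then choose $\varepsilon_0$ small. This gives $T\le(1+\delta)T_{\rm MS}$, and in particular $\Omega T\le C/\eta$.

Along the ideal evolution, the thermal state is displaced by a bounded amount, so all norms $\|\cdot\|_\beta$ stay bounded uniformly in $\bar n$. Summing (15) over the $qR$ steps gives an error of at most $CR\lambda^d$, where $R\le1/\eta$. Spectator states with some $W_j<w$ add at most $2\sqrt{P_w}$. Together with (18) and (19),

$$\Delta\le\frac C\eta\Big[\varrho^{d/5}+(\Omega/\nu)^d\Big].$$

Since $\varrho^2\le4\eta^2(\bar n+1)$, the choice $d=5p$ proves (3).

The proof used the polygon only through its sides. It applies equally to any fixed sequence of collective spin-dependent displacements, with any equatorial spin axes.

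### 3.6. A limit on the gate speed

No other envelope can improve on (3) by more than a constant factor in time. The argument is a commutator bound of the type used in [20].

Take $|f|\le2$ and all $r_j=r_0$, and put $\eta_*^2=\max_j\sum_m\eta_{jm}^2$. Let $O(t)=U(t)\sigma_z^{(1)}U(t)^\dagger$. Define $U'$ and $O'$ in the same way with the light on ion 2 switched off, so that $O'$ commutes with the spin of ion 2.

Since $|[\xi_j(t'),\xi_2(t)]|\le2\eta_*^2$, we have $\|U'^\dagger\xi_2U'-\xi_2\|\le4(N-1)\Omega r_0\eta_*^2t$. The norm of $[\xi_2,O']$ is at most twice this. Using $\|[e^{\pm i\xi_2},O']\|\le\|[\xi_2,O']\|$ in Duhamel's formula gives

$$\|O(T)-O'(T)\|\le8(N-1)(\Omega r_0\eta_*T)^2,$$

and $\|[O(T),\sigma_z^{(2)}]\|$ is at most twice as large.

On the other hand, $U_0\sigma_z^{(1)}U_0^\dagger$ anticommutes with $\sigma_z^{(2)}$. A gate with error $\Delta$ must therefore have $\|[O(T),\sigma_z^{(2)}]\|\ge2-4\Delta$. For $\Delta<1/2$,

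$$T\ge\frac{\eta}{\pi\eta_*}\sqrt{\frac{1-2\Delta}{2(N-1)}}\;T_{\rm MS}. \tag{20}$$

For the axial modes of two ions and small $\Delta$, the right-hand side is about $0.18\,T_{\rm MS}$.

## 4. An explicit gate for ions in an arbitrary thermal state

### 4.1. Time evolution and error bound

The constants in (3) have not been estimated. At the price of time and power, we now obtain an explicit bound in the resolved-sideband model (4), valid for every $\eta$ and every temperature. The gate is built from photon-recoil kicks, as in [21]. Kicks have been assembled from trains of weaker pulses in [22]. Here they come from finitely many sidebands,

$$f=e^{-i\phi}\sum_{|k|\le K}e^{-ik(\vartheta-\theta)}.$$

Write $e^{i\eta X_\theta}=\sum_kD_ke^{ik\theta}$. The average in (4) is $e^{-i\phi}$ times this series, truncated at $|k|\le K$. Without the truncation, the Hamiltonian would be

$$H_\infty=V\Big(\Omega\sum_jW_j\sigma_\phi^{(j)}\Big)V^\dagger,\qquad V=e^{i\eta X_\theta S_z/2},\qquad S_z=\sum_j\sigma_z^{(j)}.$$

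Choose any $0<w<1$ and an odd $L$, and apply $L$ pulses of duration $\pi/[(1+w)\Omega]$. By [23], or theorem 4 of [12], their phases can be chosen so that the diagonal elements of the single-ion rotation have modulus

$$\frac{\big|\mathcal T_L\big(c^{-1}\cos\frac{\pi W_j}{1+w}\big)\big|}{\mathcal T_L(c^{-1})},\qquad c=\cos\frac{\pi w}{1+w},$$

where $\mathcal T_L$ is a Chebyshev polynomial. For $w\le|W_j|\le1$, this is at most $2\zeta^L$, with

$$\zeta=\tan\frac{\pi(1-w)}{4(1+w)}.$$

The rotation then lies within $2\sqrt2\,\zeta^L$ of an off-diagonal matrix $\Pi_j\in SU(2)$. This matrix depends on $W_j$, but it anticommutes with $\sigma_z$ and squares to $-1$.

With $\Pi=\bigotimes_j\Pi_j$, the ideal kick is $V\Pi V^\dagger=e^{i\eta X_\theta S_z}\Pi$. Two kicks with angles $\theta'$ and $\theta+\pi$ give $(-1)^Ne^{-i\eta X_\theta S_z}e^{-i\eta X_{\theta'}S_z}$, which is independent of all $W_j$.

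Let $J\ge4$ be even, with $J\cot(\pi/J)\ge\pi/(4\eta^2)$. A regular polygon with $J$ sides of length $\eta$ then has area at least $\pi/16$. It can be flattened continuously, with opposite sides kept antiparallel, until its area is exactly $\pi/16$. The corresponding $J$ kicks give $\exp(i\pi S_z^2/8)$ up to a sign. This is the gate $U_0$ in a rotated basis, and it takes the time $T=\pi JL/[(1+w)\Omega]$.

To bound the truncation error, we use $|\mathcal L_n^{(k)}(s)|\le\binom{n+k}{n}e^{s/2}$ for $s\ge0$ [24]. The matrix elements of $e^{i\eta X}$ then give

$$\|D_{\pm k}\psi\|\le\frac{\eta^k}{k!}\|a^{\dagger k}\psi\|,$$

and the same bound for the adjoints.

The thermal state has $\|a^{\dagger k}\Psi\|=\sqrt{k!}\,(\bar n+1)^{k/2}$. Suppose that a state obeys $\|a^{\dagger k}\psi\|\le\sqrt{k!}\,s^k$ for all $k$. Spin rotations preserve this bound. By the binomial formula, a spin-dependent displacement of size at most $s'$ replaces $s$ by $s+s'$.

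The ideal path stays within $J\eta/2$ of the origin, and $V$ and $V^\dagger$ each add $\eta/2$. These lengths are multiplied by $|S_z|\le N$. For an ideal state evolving under $H_\infty$ during one kick, therefore,

$$\|(\bar H-H_\infty)\psi\|\le2N\Omega\sum_{k>K}\frac{z^k}{\sqrt{k!}},\qquad z=\eta\sqrt{\bar n+1}+N\eta^2\Big(\frac J2+1\Big).$$

Adding the errors of the $J$ kicks and averaging over the spectator states gives

$$1-F\le\Big[2\sqrt2\,NJ\zeta^L+2N\Omega T\sum_{k>K}\frac{z^k}{\sqrt{k!}}\Big]^2+\Pr\big(\min_j|W_j|<w\big). \tag{21}$$

The last term tends to zero with $w$, unless some spectator $\eta_{jm}^2$ is a zero of a Laguerre polynomial. Outside this countable set, choosing $w$, then $L$, then $K$ makes the error arbitrarily small at any temperature.

### 4.2. Two Doppler-cooled ions

Take $N=2$, $\eta=0.044$ and $\bar n=20$, as in [2]. We include both axial modes at the same temperature, the stretch mode having $\eta_s^2=\eta^2/\sqrt3$. The two coupling factors may lie anywhere in $[0.95,1]$.

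Choose $J=36$, $w=0.7$ and $L=K=7$. Then $\zeta<0.14$, $z<0.276$ and $\Omega T<466$. The two terms in the bracket of (21) are below $2.2\times10^{-4}$ and $3.5\times10^{-4}$. By (5), $|W_j|<0.7$ requires more than 230 stretch phonons, which has probability $(20/21)^{231\sqrt3}<4\times10^{-9}$. Hence

$$1-F<4\times10^{-7}$$

for every input state. The error attributed to the Lamb-Dicke nonlinearity alone in [2] is $7\times10^{-3}$.

This sequence is 13 times longer than an MS pulse with the same Rabi frequency per tone, and its peak amplitude is 7.5 times larger. Unlike (3), the bound does not include non-resonant terms.

## 5. Conclusions and outlook

For any fixed number of thermal ions, the Lamb-Dicke nonlinearity, the Debye-Waller factors of the spectator modes, static intensity errors and non-resonant excitation can be cancelled together to any order. Asymptotically, this takes the time and peak power of one ordinary MS pulse at the weakest admissible coupling. By (20), that time is optimal up to a constant factor.

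Both results are theoretical. They assume two-level ions, harmonic modes, exactly known frequencies and instantaneous switching. Heating, laser phase noise and light shifts from other levels are not included. The threshold $\varepsilon_0$ delivered by the proof may be very small, and we do not claim that (3) applies at the parameters of [2]. There, only the more expensive gate of section 4 is certified, within the model (4). A natural next step is to optimize the phase-modulated three-tone pulses (6) numerically, to find how much of the asymptotic gain survives at present trap frequencies.

## References

[1] Sørensen A and Mølmer K 1999 *Phys. Rev. Lett.* **82** 1971; 2000 *Phys. Rev. A* **62** 022311

[2] Kirchmair G, Benhelm J, Zähringer F, Gerritsma R, Roos C F and Blatt R 2008 arXiv:0810.0670

[3] Hughes A C *et al* 2025 arXiv:2510.17286

[4] Sameti M, Lishman J and Mintert F 2020 arXiv:2003.11718

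[5] Orozco-Ruiz M, Rehman W and Mintert F 2024 arXiv:2404.12961

[6] Le N H *et al* 2024 arXiv:2407.03047

[7] Shapira Y, Cohen S, Akerman N, Stern A and Ozeri R 2022 arXiv:2207.01660

[8] Brown K R, Harrow A W and Chuang I L 2004 *Phys. Rev. A* **70** 052318

[9] Jones J A 2003 *Phys. Rev. A* **67** 012317; Tomita Y, Merrill J T and Brown K R 2009 arXiv:0908.2593; Ivanov S S and Vitanov N V 2015 arXiv:1503.08788

[10] Stefanescu L and Mintert F 2026 arXiv:2607.13166

[11] Low G H, Yoder T J and Chuang I L 2016 *Phys. Rev. X* **6** 041067

[12] Gilyén A, Su Y, Low G H and Wiebe N 2018 arXiv:1806.01838

[13] Majumdar A, Martyn J M, Liu Y and Wiebe N 2026 arXiv:2606.26085

[14] Chow W-L 1939 *Math. Ann.* **117** 98

[15] Lafferriere G and Sussmann H J 1991 *Proc. IEEE Int. Conf. on Robotics and Automation* p 1148

[16] Ribeiro H, Baksic A and Clerk A A 2017 *Phys. Rev. X* **7** 011021

[17] Wineland D J *et al* 1997 arXiv:quant-ph/9710025

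[18] Chen K-T 1957 *Ann. Math.* **65** 163; Friz P K and Victoir N B 2010 *Multidimensional Stochastic Processes as Rough Paths* (Cambridge: Cambridge University Press) ch 7

[19] Milburn G J, Schneider S and James D F V 2000 *Fortschr. Phys.* **48** 801

[20] Jünemann J, Cadarso A, Pérez-García D, Bermudez A and García-Ripoll J J 2013 *Phys. Rev. Lett.* **111** 230404

[21] García-Ripoll J J, Zoller P and Cirac J I 2003 *Phys. Rev. Lett.* **91** 157901

[22] Mizrahi J *et al* 2013 *Phys. Rev. Lett.* **110** 203001

[23] Yoder T J, Low G H and Chuang I L 2014 *Phys. Rev. Lett.* **113** 210501

[24] Abramowitz M and Stegun I A 1972 *Handbook of Mathematical Functions* (New York: Dover) section 22.14
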